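\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{\bf On series approximations of Stratonovich integrals and equations:
the case of arbitrary orthonormal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov conjectures in [\url{arXiv:1801.03195}, Hypothesis 3] that an iterated
Stratonovich integral of any multiplicity, with smooth weights, is the mean-square limit
of the rectangular partial sums of its Legendre or trigonometric expansion. We prove this
for every orthonormal basis, with almost sure convergence, and we find the exact condition
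on the weights under which the basis is irrelevant. Continuity of the weights turns out
to be insufficient, even for the two classical bases. We also obtain the optimal order
$1/2$ in the number of basis functions, both for integrals of every multiplicity and for
nonlinear SDEs driven by a truncated expansion of the noise.
\end{abstract}

\section{Introduction}

Strong Taylor schemes for SDEs with non-commutative noise require iterated stochastic
integrals. Following Milstein \cite{Mil} and Kloeden and Platen \cite{KP}, these are
usually approximated by expanding the noise in an orthonormal basis and truncating the
expansion. For Stratonovich integrals this method has been developed by Kuznetsov
\cite{K1,K2}, who formulated several hypotheses on its convergence. In 2026 he proved
convergence for all multiplicities and all bases when the weights are continuously
differentiable and all summation indices are truncated at the same level
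\cite[Theorems 2.87 and 2.88]{K2}. The general case, in which the truncation levels tend
to infinity independently, is Hypothesis 3 of \cite{K1}. It is recorded there as proved
for multiplicities up to three. Rates of convergence are available for the Legendre and
trigonometric bases at low multiplicities, see \cite{K2,FH}. For nonlinear SDEs,
convergence of series approximations follows from the theory of Gaussian rough paths
\cite[Chapter 15]{FV}. The rates given by that theory, see \cite{FR,FGGR} and references
therein, lose an arbitrarily small part of the exponent.

In this article, Hypothesis 3 is proved in a stronger form. Theorem \ref{t1} shows that
the rectangular sums converge for every basis exactly when certain operators, built from
neighbouring weights, are of trace class. Theorem \ref{t2} characterises the bases which
work for all square integrable weights, and shows that the classical bases fail for some
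continuous weights. Theorems \ref{t3} and \ref{t4} give error bounds, with no loss in the
exponent and no logarithm, for iterated integrals and for SDEs. To the best of our
knowledge, the bound for SDEs is new even for the Legendre and trigonometric bases.

Several ingredients come from earlier work. The link between independence of the basis
and the trace class is classical for the Ogawa integral \cite{NZ}, and a badly behaved
basis for that integral was constructed in \cite{MM}. Trace class operators were applied
to the present problem by Rybakov \cite{Ryb}. That a kernel $\psi(u\vee v)$ needs some
smoothness to be of trace class, and that a Dini condition suffices, goes back to
\cite{AJPR}. We use the argument of Lyons' extension theorem \cite{Ly}, and the greedy
partitions of Cass, Litterer and Lyons \cite{CLL}. The rates come from the standard
Gaussian interpolation formula, combined with a cancellation in its trace term
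(Lemma \ref{ltr}).

Finally, some notation is fixed. Let $H=L^2[0,1]$, with norm $\|\cdot\|$ and inner product
$\langle\cdot,\cdot\rangle$. For an interval $I\subset[0,1]$, its length is $|I|$ and
$\|f\|_I=\|f\one_I\|$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, where always
$2\le r<\infty$, and the trace norm is $\|\cdot\|_{\rm tr}$. A \emph{basis} is a complete
orthonormal system $(\phi_j)_{j\ge0}$ of $H$, and $P_p$ is the orthogonal projection onto
the span of $\phi_0,\dots,\phi_p$. For $f,g\in H$, denote by $A(f,g)$ the self-adjoint
operator on $H$ with kernel $f(u\wedge v)g(u\vee v)$, and set
\[
B_p(f,g)=\sum_{j=0}^p\iint_{u<v}f(u)\phi_j(u)\,g(v)\phi_j(v)\,du\,dv
=\tfrac12\tr\big(P_pA(f,g)\big).
\]
The $L^2$ modulus of continuity is
$\mu(f,h)=\sup_{0<y\le h}\big(\int_0^{1-y}|f(u+y)-f(u)|^2du\big)^{1/2}$.
A \emph{control} is a non-negative function $\omega$ of closed intervals which is
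continuous in the endpoints, vanishes on points, and satisfies
$\omega([s,u])+\omega([u,t])\le\omega([s,t])$ for $s\le u\le t$.

\section{Main results}

Let $(w^1,\dots,w^m)$ be a standard Wiener process on $[0,1]$ and let $w^0_t=t$. Other
time intervals reduce to $[0,1]$ by scaling. Given a basis, define
\[
\zeta^i_j=\int_0^1\phi_j\,dw^i,\qquad \xi^i_p=\sum_{j=0}^p\zeta^i_j\phi_j,
\qquad i=0,\dots,m.
\]
Fix weights $\psi_1,\dots,\psi_k\in H$ and indices $i_1,\dots,i_k\in\{0,\dots,m\}$. A
position $l<k$ is called \emph{linked} if $i_l=i_{l+1}\ne0$. For $1\le a\le b\le k$, the
iterated Stratonovich integrals are defined by $J^{a,a-1}=1$ and
\begin{equation}\label{J}
J^{a,b}([s,t])=\int_s^tJ^{a,b-1}([s,u])\psi_b(u)\,dw^{i_b}_u
+\frac{\epsilon_{a,b}}2\int_s^tJ^{a,b-2}([s,u])\psi_{b-1}(u)\psi_b(u)\,du .
\end{equation}
Here the first integral is an It\^o integral, and $\epsilon_{a,b}=1$ if $b>a$ and $b-1$ is
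linked. Otherwise the second term is absent. For $\bp=(p_1,\dots,p_k)$, the series
approximation is
\[
S^{a,b}_\bp([s,t])=\int_{s<t_a<\dots<t_b<t}\ \prod_{l=a}^b
\psi_l(t_l)\,\xi^{i_l}_{p_l}(t_l)\,dt_a\cdots dt_b .
\]
Write $J=J^{1,k}([0,1])$ and $S_\bp=S^{1,k}_\bp([0,1])$. Thus
\[
S_\bp=\sum_{j_1=0}^{p_1}\cdots\sum_{j_k=0}^{p_k}C_{j_k\dots j_1}
\zeta^{i_1}_{j_1}\cdots\zeta^{i_k}_{j_k},\qquad
C_{j_k\dots j_1}=\int_{t_1<\dots<t_k}\prod_{l=1}^k\psi_l(t_l)\phi_{j_l}(t_l)\,dt_1\cdots dt_k,
\]
which is the sum considered in \cite{K1}. We say that \emph{the expansion holds} if, for
all $a\le b$, all intervals $I$ and all $r$,
\begin{equation}\label{conv}
\lim_{n\to\infty}\Big\|\sup_{\min\bp\ge n}\big|S^{a,b}_\bp(I)-J^{a,b}(I)\big|\Big\|_r=0 .
\end{equation}
This implies $S_\bp\to J$ almost surely and in every $L^r$ as $p_1,\dots,p_k\to\infty$ in
any manner.

Consider also the $d$-dimensional SDE and its series approximation
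\begin{equation}\label{sde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\circ dw^i_t,\qquad
\dot X^p_t=V_0(X^p_t)+\sum_{i=1}^mV_i(X^p_t)\,\xi^i_p(t),
\end{equation}
with $X_0=X^p_0=x\in\mathbb R^d$. The following assumptions are used, each where indicated.
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{a1} For every linked $l$, the operator $A(\psi_l,\psi_{l+1})$ is of trace class.
\item\label{a2} There is $M>0$ such that $|B_p(f,g)|\le M\|f\|\|g\|$ for all $p$ and all
$f,g\in H$.
\item\label{a3} The weights are H\"older continuous with exponent $1/2$.
\item\label{a4} The vector fields $V_0,\dots,V_m$ are smooth and bounded, with bounded
derivatives of all orders.
\end{enumerate}

\begin{remark}\label{r1}
By Lemma \ref{lA} below, \ref{a1} holds if $\sum_n\mu(\psi_l,2^{-n})<\infty$ for every $l$.
This covers H\"older continuous weights of any positive exponent and weights of bounded
variation. If no position is linked, \ref{a1} imposes no restriction.
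\end{remark}

\begin{remark}
The letters $C$ and $c$ denote positive constants which may change between occurrences.
They may depend on $r$, $k$, $m$, the weights and the vector fields. They do not depend on
the basis, on truncation levels or on time intervals.
\end{remark}

\begin{theorem}\label{t1}
The following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item \ref{a1} is satisfied.
\item The expansion holds for every basis.
\item For every basis and every linked $l$, the sequence
$\big(S^{l,l+1}_{(p,\dots,p)}([0,1])\big)_{p\ge0}$ is bounded in probability.
\end{enumerate}
\end{theorem}

Together with Remark \ref{r1}, this settles the conjecture.

\begin{corollary}
Hypothesis 3 of \cite{K1} is true for every multiplicity. It remains true for every basis,
for H\"older continuous weights, and with almost sure convergence.
\end{corollary}

In the next result the basis is fixed and the weights vary.

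\begin{theorem}\label{t2}
{\rm(a)} For a given basis, the expansion holds for all $k$, all indices and all weights in
$H$ if and only if \ref{a2} is satisfied. The Haar basis satisfies \ref{a2}.

{\rm(b)} For the Legendre basis, and for the trigonometric basis, and for each $k\ge2$,
there are indices and continuous weights such that $(S_{(p,\dots,p)})_{p\ge0}$ is not
bounded in probability.
\end{theorem}

\begin{remark}
The preface of \cite{K2} lists the expansion for multiplicity two, continuous weights and
an arbitrary basis among the established results. Theorem \ref{t2}(b) shows that this
statement needs a further assumption when $i_1=i_2\ne0$. The smooth weights which occur in
Taylor schemes are not affected.
\end{remark}

The rates are expressed through the approximation constant of the basis,
\[
\eta_p=\sup\big\{\|f-P_pf\|:\ f\text{ absolutely continuous},\ f(0)=f(1)=0,\ \|f'\|\le1\big\}.
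\]
One has $0<\eta_p\le1$, and $\eta_p\to0$ because the set of such $f$ is compact in $H$. For
the Legendre, trigonometric and Haar bases, $\eta_p\le C/(p+1)$ (see Appendix).

\begin{theorem}\label{t3}
Assume \ref{a3}. Then, for every basis and every $\bp$,
\[
\|J-S_\bp\|_r\le C\sqrt{\eta_{\min\bp}} .
\]
\end{theorem}

\begin{theorem}\label{t4}
Assume \ref{a4}. Then, for every basis and every $p$,
\[
\sup_{0\le t\le1}\|X_t-X^p_t\|_r\le C\sqrt{\eta_p}.
\]
\end{theorem}

For the three bases above, both errors are therefore $O(p^{-1/2})$. Section \ref{ex} shows
that no basis gives a better order. By scaling, a $k$-fold integral with unit weights and
non-zero indices over a step of length $h$ is approximated with error $O(h^{k/2}p^{-1/2})$.
For coefficients of arbitrary growth, the rate persists in probability.

\begin{corollary}\label{c2}
Let $V_0,\dots,V_m$ be smooth and assume that $X$ does not explode on $[0,1]$. Set
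$|X_t-X_t^p|=\infty$ if $X^p$ has exploded by time $t$. Then, for every basis and every $t$,
\[
\lim_{L\to\infty}\limsup_{p\to\infty}\mathbb P\big(|X_t-X^p_t|>L\sqrt{\eta_p}\big)=0 .
\]
\end{corollary}

\section{Moment bounds}

For $i,i'\in\{0,\dots,m\}$ and $\kappa\in L^2([0,1]^2)$, define
\[
W_{p,q}(\kappa)=\sum_{j\le p}\sum_{j'\le q}\langle\kappa,\phi_j\otimes\phi_{j'}\rangle
\big(\zeta^i_j\zeta^{i'}_{j'}-\one_{\{i=i'\ne0,\ j=j'\}}\big).
\]
Its $L^2$ limit $W(\kappa)$ is the double Wiener--It\^o integral of $\kappa$ with respect to
$w^i$ and $w^{i'}$. If $\kappa$ is supported in $\{u<v\}$, this is the iterated It\^o integral.

\begin{lemma}\label{l1}
For $f\in H$ and $\kappa\in L^2([0,1]^2)$,
\[
\Big\|\sup_p|\langle f,\xi^i_p\rangle|\Big\|_r\le C\|f\|,\qquad
\Big\|\sup_{p,q}|W_{p,q}(\kappa)|\Big\|_r\le C\|\kappa\|_{L^2}.
\]
Moreover, $\langle f,\xi^i_p\rangle\to\int f\,dw^i$ and $W_{p,q}(\kappa)\to W(\kappa)$ in the
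sense of \eqref{conv}.
\end{lemma}

\begin{proof}
The first bound is Doob's inequality if $i\neq0$. If $i=0$, it follows from
$\|\xi^0_p\|=\|P_p1\|\le1$. For the second bound, it suffices to take the supremum over
$p,q\le n$.

Let $i\ne i'$ be non-zero. Given $w^i$, the sequence $\max_{p\le n}|W_{p,q}|$ is a
submartingale in $q$. Given $w^{i'}$, the sequence $W_{p,n}$ is a martingale in $p$. Two
applications of Doob's inequality give the bound $C\|W_{n,n}\|_r$. This is at most
$C\|\kappa\|_{L^2}$, since all moments are equivalent on a fixed Wiener chaos.

Let $i=i'\ne0$. Denote by $R_{p,q}$ the bilinear form with coefficients
$\langle\kappa,\phi_j\otimes\phi_{j'}\rangle$, $j\le p$, $j'\le q$, and by $\zeta'$ an
independent copy of $\zeta=(\zeta^i_j)_j$. The sequences $\alpha=(\zeta+\zeta')/\sqrt2$ and
$\beta=(\zeta-\zeta')/\sqrt2$ are independent and standard Gaussian, and
\[
W_{p,q}=\E\big[R_{p,q}(\zeta,\zeta)-R_{p,q}(\zeta',\zeta')\,\big|\,\zeta\big]
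=\E\big[R_{p,q}(\alpha,\beta)+R_{p,q}(\beta,\alpha)\,\big|\,\zeta\big].
\]
Jensen's inequality reduces the claim to the previous case.

If $i=0\ne i'$, then $|W_{p,q}|\le\|\int\kappa(\cdot,v)\xi^{i'}_q(v)\,dv\|$. The right side is
the norm of an $H$-valued Gaussian martingale with second moment at most
$\|\kappa\|^2_{L^2}$, so Doob's inequality applies. The case $i'=0\ne i$ is symmetric, and
$i=i'=0$ follows from the Cauchy--Schwarz inequality.

Convergence is trivial when $f$ and $\kappa$ have finitely many non-zero coefficients. It
follows in general from the two bounds, by density.
\end{proof}

For $I=[s,t]$ and $\kappa(u,v)=\psi_l(u)\psi_{l+1}(v)\one_{\{s<u<v<t\}}$, one has
\begin{equation}\label{two}
S^{l,l+1}_\bp(I)=W_{p_l,p_{l+1}}(\kappa)
+\one_{\{l\text{ linked}\}}B_{p_l\wedge p_{l+1}}(\psi_l\one_I,\psi_{l+1}\one_I).
\end{equation}
The next lemma shows that the deterministic term here governs all multiplicities.

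\begin{lemma}\label{l2}
Fix a basis. Assume that there is a control $\omega_0$ such that, for every linked $l$ and
every interval $I$,
\begin{equation}\label{hyp}
\sup_p|B_p(\psi_l\one_I,\psi_{l+1}\one_I)|\le\omega_0(I),\qquad
\lim_{p\to\infty}B_p(\psi_l\one_I,\psi_{l+1}\one_I)=\frac12\int_I\psi_l\psi_{l+1}.
\end{equation}
Then the expansion holds. Moreover, with $\omega(I)=\omega_0(I)+|I|+\sum_l\|\psi_l\|_I^2$,
\begin{equation}\label{mom}
\Big\|\sup_\bp|S^{a,b}_\bp(I)|\Big\|_r\le C\,\omega(I)^{(b-a+1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
One argues by induction on $n=b-a+1$, for all $I$ and $r$ at once. For $n=1,2$, both claims
follow from Lemma \ref{l1}, \eqref{two} and \eqref{hyp}.

Let $n\ge3$. By continuity, an interval $K$ can be cut into a left part $K^-$ and a right
part $K^+$ with $\omega(K^-)=\omega(K^+)\le\omega(K)/2$. Starting from $I$ and cutting $g$
times gives a partition $\mathcal D_g$ into $2^g$ intervals, each with
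$|K|\le\omega(K)\le2^{-g}\omega(I)$. Chen's identity reads
\[
S^{a,b}_\bp(K)=S^{a,b}_\bp(K^-)+S^{a,b}_\bp(K^+)
+\sum_{e=a}^{b-1}S^{a,e}_\bp(K^-)\,S^{e+1,b}_\bp(K^+).
\]
For fixed $\bp$, the sum $\sum_{K\in\mathcal D_g}S^{a,b}_\bp(K)$ is the integral of a fixed
integrable function over a set whose measure tends to zero as $g\to\infty$. Hence
\begin{equation}\label{series}
S^{a,b}_\bp(I)=\sum_{g\ge0}\ \sum_{K\in\mathcal D_g}\ \sum_{e=a}^{b-1}
S^{a,e}_\bp(K^-)\,S^{e+1,b}_\bp(K^+).
\end{equation}
Induction in \eqref{J} shows that the integrals $J^{a,b}$ also satisfy Chen's identity.
With the Burkholder--Davis--Gundy inequality, it also gives
$\|J^{a,b}(K)\|_r\le C\omega(K)^{n/2}$. As $n\ge3$, it follows that
$\sum_{K\in\mathcal D_g}J^{a,b}(K)\to0$ in $L^r$. So \eqref{series} holds in $L^r$ with $J$ in
place of $S_\bp$.

By the induction hypothesis and H\"older's inequality, the supremum over $\bp$ of the
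absolute value of the $g$-th term in \eqref{series} has $L^r$ norm at most
$C2^g(2^{-g}\omega(I))^{n/2}$. These bounds are summable, which proves \eqref{mom}. For the
same reason, each term converges in the sense of \eqref{conv} to the corresponding term for
$J$. Dominated convergence for the series in $g$ yields \eqref{conv}.
\end{proof}

\begin{lemma}\label{lA}
Let $f,g\in H$, $A=A(f,g)$ and $A_I=\one_IA\one_I=A(f\one_I,g\one_I)$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $A$ is of trace class, then $I\mapsto\|A_I\|_{\rm tr}$ is a control and
$\tr A_I=\int_Ifg$.
\item If $\sum_n\big(\mu(f,2^{-n})+\mu(g,2^{-n})\big)<\infty$, then $A$ is of trace class.
\item If $f$ and $g$ are H\"older continuous with exponent $1/2$, then
$\|A_I\|_{\rm tr}\le C|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $\one_I$ is strongly continuous in the endpoints of $I$, so $A_I$ is
continuous in trace norm. If $I$ is cut into $I^-$ and $I^+$, and $U=\one_{I^-}-\one_{I^+}$,
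then $A_{I^-}+A_{I^+}=\frac12(A_I+UA_IU)$. The left side is a direct sum, which gives
superadditivity. Let $E_n$ be the projection onto functions which are constant on the dyadic
intervals $K$ of length $2^{-n}$. Then $\tr(E_nA)\to\tr A$, and
\[
\tr(E_nA)=\sum_K\frac2{|K|}\iint_{u<v,\ u,v\in K}f(u)g(v)\,du\,dv .
\]
This bilinear form is bounded by $2\|f\|\|g\|$. For dyadic step functions it equals $\int fg$
when $n$ is large. By density, it tends to $\int fg$ for all $f,g\in H$. The same argument
applies to $f\one_I$ and $g\one_I$.

(b), (c) Write $f\wedge g=f\otimes g-g\otimes f$. The kernel of $A$ equals
\[
\tfrac12(f\otimes g+g\otimes f)(u,v)+\tfrac12\operatorname{sgn}(v-u)\,(f\wedge g)(u,v).
\]
Let $K$ run through the intervals obtained from $I$ by repeated bisection, including $I$,
and let $K^\pm$ be the halves of $K$. The sets $(K^-\times K^+)\cup(K^+\times K^-)$ partition
$I\times I$ up to a null set. On each of them, the second term defines an operator of rank at
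most four, whose trace norm is therefore at most $\|f\wedge g\|_{L^2(K\times K)}$. If $f_K$ is
the mean of $f$ on $K$, then $f\wedge g=(f-f_K)\wedge g+f_K\wedge(g-g_K)$. Consequently,
\[
\|A_I\|_{\rm tr}\le\|f\|_I\|g\|_I+2\sum_K\big(\|f-f_K\|_K\|g\|_K+\|f\|_K\|g-g_K\|_K\big).
\]
In case (c), each summand is at most $C|K|^{3/2}$, and the claim follows. In case (b), take
$I=[0,1]$ and note that
\[
\sum_{|K|=2^{-n}}\|f-f_K\|_K^2=\sum_{|K|=2^{-n}}\frac1{2|K|}\iint_{K\times K}|f(u)-f(v)|^2\,du\,dv
\le\mu(f,2^{-n})^2 .
\]
The Cauchy--Schwarz inequality in each generation completes the proof.
\end{proof}

Since $B_p(f\one_I,g\one_I)=\frac12\tr(P_pA_I)$, Lemma \ref{lA}(a) shows that \ref{a1} implies
\eqref{hyp} for every basis, with
\begin{equation}\label{om0}
\omega_0(I)=\sum_{l\text{ linked}}\|A(\psi_l\one_I,\psi_{l+1}\one_I)\|_{\rm tr}.
\end{equation}
In particular, under \ref{a3}, the bound \eqref{mom} holds with $\omega(I)\le C|I|$.

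For the SDE, three standard facts on rough paths are needed, see
\cite[Chapters 9--11, 17 and Appendix A]{FV}. Fix $\rho\in(2,3)$. For an absolutely continuous
path $y$ in $\mathbb R^{m+1}$, let $y_{s,t}=y_t-y_s$, $\mathbb Y_{s,t}=\int_s^ty_{s,u}\otimes dy_u$ and
\[
[y]_I^\rho=\sup\sum_n\big(|y_{t_n,t_{n+1}}|^\rho+|\mathbb Y_{t_n,t_{n+1}}|^{\rho/2}\big),
\]
where the supremum is over partitions of $I$. This defines a control. Under \ref{a4}, let
$\Phi_{s,t}$ be the flow of $\dot z=\sum_{i=0}^mV_i(z)\dot y^i$.
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} If $y$ is random and, for every $r$,
\begin{equation}\label{kol}
\|y_{s,t}\|_r\le C|t-s|^{1/2},\qquad\|\mathbb Y_{s,t}\|_r\le C|t-s|,
\end{equation}
then $\|[y]_I\|_r\le C|I|^{1/2}$ for every $r$. Suppose that a sequence of paths satisfies
\eqref{kol} uniformly, and that $(y_{s,t},\mathbb Y_{s,t})$ converges in $L^2$, for all $s<t$,
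to the Stratonovich lift of $(w^0,\dots,w^m)$. Then the solutions $\Phi_{0,\cdot}(x)$ converge
to $X$ uniformly in probability.
\item\label{R2} There is $c_0$ such that $[y+h]_I\le c_0\big([y]_I+\int_I|\dot h|\big)$.
\item\label{R3} If $[y]_{[s,t]}\le1$, then $\Phi_{s,t}-\mathrm{id}$, $\Phi_{s,t}^{-1}-\mathrm{id}$
and their first two derivatives are bounded by $C[y]_{[s,t]}$, uniformly in space.
\end{enumerate}

\begin{lemma}\label{lflow}
Assume \ref{a4}. Let $p\le q$, $\theta\in[0,1]$, $\dot y^0=1$ and
$\dot y^i=\xi^i_p+\sqrt\theta(\xi^i_q-\xi^i_p)$ for $i\ge1$. Define the vector fields
$U^i_t=(D\Phi_{0,t})^{-1}\,V_i\circ\Phi_{0,t}$. Then \eqref{kol} holds and, with constants
independent of $\theta$,
\[
\big\||D\Phi_{0,t}|_{C^1}\big\|_r+\big\||U^i_t|_{C^1}\big\|_r\le C,\qquad
\big\||U^i_t-U^i_s|_{C^1}\big\|_r\le C|t-s|^{1/2},
\]
where $|f|_{C^1}=\sup|f|+\sup|Df|$.
\end{lemma}

\begin{proof}
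For $i,i'\ge1$, the entries $y^i_{s,t}$ and $\mathbb Y^{i,i'}_{s,t}$ are convex combinations of
series approximations with unit weights. They satisfy \eqref{kol} by \eqref{mom}. The entries
involving $y^0$ are bounded by means of the first level.

Cut $[0,1]$, from left to right, into $N$ intervals with $[y]_I=1$ and a remainder with
$[y]_I<1$. The path $y$ is an affine function of the standard Gaussian vector
$z=(\zeta^i_j)_{i\ge1,\,j\le q}$. By \ref{R1}, there is a constant $L$ such that the set
$G=\{z:[y(z)]_{[0,1]}\le L\}$ has probability at least $1/2$. If $|z-z_0|\le R$ with
$z_0\in G$, then $y(z)=y(z_0)+h$ with $\int_0^1|\dot h|\le R$. By \ref{R2}, on each of the $N$
intervals either $[y(z_0)]_I$ or $\int_I|\dot h|$ is at least $1/(2c_0)$. Superadditivity gives
\[
N\le(2c_0L)^\rho+2c_0R .
\]
By the Gaussian isoperimetric inequality, the distance from $z$ to $G$ exceeds $R$ with
probability at most $e^{-R^2/2}$. Hence $e^{CN}$ has moments of all orders, bounded uniformly.

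Composing at most $N+1$ maps as in \ref{R3}, one finds that the first two derivatives of all
$\Phi_{s,t}^{\pm1}$ are bounded by $e^{C(N+1)}$. This proves the first estimate. Write
$\Phi^*V=(D\Phi)^{-1}V\circ\Phi$. Then
\[
U^i_t-U^i_s=\Phi_{0,s}^*\big(\Phi_{s,t}^*V_i-V_i\big),\qquad
|U^i_t-U^i_s|_{C^1}\le e^{C(N+1)}[y]_{[s,t]} .
\]
The inequality follows from \ref{R3} if $[y]_{[s,t]}\le1$, and from the bounds on the
derivatives otherwise. H\"older's inequality and \ref{R1} give the second estimate.
\end{proof}

\section{Proof of main results}

Processes defined on an interval $I\subset[0,1]$ are taken to be measurable and are extended
by zero. Such a process $f$ is called \emph{regular} if, for every $r$ and all $s,t\in I$,
\[
\|f(t)\|_r\le C,\qquad\|f(t)-f(s)\|_r\le C|t-s|^{1/2}.
\]
Sums and products of regular processes are regular. In this section, $\eta=\eta_p$.

\begin{lemma}\label{lproj}
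Let $h$ be a process on $I$ such that $\|h(t)\|_r\le L$ and $\|h(t)-h(s)\|_r\le|t-s|^{1/2}$
for $s,t\in I$. Then
\[
\big\|\,\|h-P_ph\|\,\big\|_r\le C\min\big\{L|I|^{1/2},\ \eta^{1/2}(L+|I|^{1/2})\big\}.
\]
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\big\|\,\|h\|\,\big\|_r^2\le\int\|h(t)\|_r^2\,dt$. This proves the
first bound, and also the second if $|I|\le4\eta$. Otherwise, divide $I$ into equal cells of
length $\delta\in[\eta/2,\eta]$. Let $\bar h$ be linear on each cell, equal to $h$ at the
interior nodes, and zero at the endpoints of $I$ and outside $I$. On the two end cells,
$\|h(t)-\bar h(t)\|_r\le2L$ and $\|\bar h'(t)\|_r\le L/\delta$. On the other cells, these
norms are at most $\delta^{1/2}$ and $\delta^{-1/2}$. By the definition of $\eta$,
\[
\|h-P_ph\|\le\|h-\bar h\|+\eta\|\bar h'\| ,
\]
and Minkowski's inequality yields the second bound.
\end{proof}

\begin{lemma}\label{ltr}
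Let $f$ and $g$ be regular processes on $I$. Then, for all $q\ge p$,
\[
\|B_q(f,g)-B_p(f,g)\|_r\le C\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Q=P_q-P_p$ and $T=B_q-B_p$. Note that $\|Qh\|\le\|h-P_ph\|$ for $h\in H$. The symmetric
part of $T$ is
\[
T(f,g)+T(g,f)=\langle Qf,Qg\rangle ,
\]
and its $L^r$ norm is at most $C\eta$ by Lemma \ref{lproj}.

For the antisymmetric part, let $K$ run through the intervals obtained from $I$ by repeated
bisection, with halves $K^\pm$. The rectangles $K^-\times K^+$ partition $\{u<v\}\cap I^2$ up to
a null set. Thus
\[
T(f,g)-T(g,f)=\sum_Kb_K(f,g),
\]
where
\[
b_K(f,g)=\langle Q(f\one_{K^-}),Q(g\one_{K^+})\rangle
-\langle Q(g\one_{K^-}),Q(f\one_{K^+})\rangle .
\]
The form $b_K$ is bilinear and $b_K(1,1)=0$. Let $s$ be the left endpoint of $K$, and put
$\tilde f=f-f(s)$ and $\tilde g=g-g(s)$. Then
\[
b_K(f,g)=b_K(\tilde f,g)+f(s)\,b_K(1,\tilde g).
\]
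Apply Lemma \ref{lproj} on $K^\pm$, with exponent $2r$. For $g$ and $1$ it gives the bound
$C(|K|\wedge\eta)^{1/2}$. For $\tilde f$ and $\tilde g$, whose norms on $K$ are at most
$C|K|^{1/2}$, it gives $C|K|^{1/2}(|K|\wedge\eta)^{1/2}$. By H\"older's inequality,
\[
\|b_K(f,g)\|_r\le C|K|^{1/2}(|K|\wedge\eta).
\]
There are at most $1/\delta$ intervals of length $\delta=2^{-n}|I|$. Summing over these lengths,
\[
\|T(f,g)-T(g,f)\|_r\le C\sum_{\delta\le\eta}\delta^{1/2}+C\eta\sum_{\delta>\eta}\delta^{-1/2}
\le C\eta^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lint}
Let $\gamma$ and $\gamma'$ be independent standard Gaussian vectors and let $F$ be a $C^2$
function. Denote by $\nabla'$ and $\Delta'$ the gradient and the Laplacian in its second
argument. Then
\[
\|F(\gamma,\gamma')-F(\gamma,0)\|_r\le C\sup_{0\le\theta\le1}
\Big(\|\nabla'F(\gamma,\sqrt\theta\gamma')\|_r+\|\Delta'F(\gamma,\sqrt\theta\gamma')\|_r\Big),
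\]
where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $\beta$ be a Wiener process independent of $\gamma$. It\^o's formula gives
\[
F(\gamma,\beta_1)-F(\gamma,0)=\int_0^1\nabla'F(\gamma,\beta_\theta)\cdot d\beta_\theta
+\frac12\int_0^1\Delta'F(\gamma,\beta_\theta)\,d\theta .
\]
One then applies the Burkholder--Davis--Gundy and Minkowski inequalities, and uses that
$(\gamma,\beta_\theta)$ has the law of $(\gamma,\sqrt\theta\gamma')$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
Statement (i) implies (ii) by Lemma \ref{l2} with the control \eqref{om0}, and (ii) clearly
implies (iii). Assume (iii), let $l$ be linked and put $A=A(\psi_l,\psi_{l+1})$. By \eqref{two}
and Lemma \ref{l1}, the sequence $\tr(P_pA)$ is bounded for every basis. The operator $A$ is
compact and self-adjoint, so $H$ has a basis of its eigenvectors. Suppose that $A$ is not of
trace class. Then, changing the sign of $A$ if necessary, its positive eigenvalues have
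infinite sum. List the eigenvectors with positive eigenvalues, inserting the $n$-th of the
other eigenvectors only after the sum of the eigenvalues listed so far has exceeded $n$. For
this basis $\tr(P_pA)$ is unbounded, which is a contradiction.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.}
(a) Assume \ref{a2}. For step functions, $B_p(f,g)\to\frac12\int fg$ by Lemma \ref{lA}(a) and
(b). By \ref{a2}, this extends to all $f,g\in H$. So \eqref{hyp} holds with
$\omega_0(I)=M\sum_l\|\psi_l\|_I^2$, and Lemma \ref{l2} applies. Conversely, suppose that the
expansion holds for $k=2$, $i_1=i_2=1$ and all weights. By \eqref{two}, the sequence $B_p(f,g)$
is bounded for each pair $f,g\in H$. Applying the Banach--Steinhaus theorem in each variable
gives \ref{a2}. For the Haar basis, each $P_p$ is a conditional expectation and has a
non-negative kernel. Hence $|B_p(f,g)|\le\langle P_p|f|,|g|\rangle\le\|f\|\|g\|$.

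(b) Let $\mathcal C$ be the Banach space of continuous functions supported in $[1/8,7/8]$. It is
shown in the Appendix that, for both bases, the norms of $B_p$ on $\mathcal C\times\mathcal C$
are unbounded. By the Banach--Steinhaus theorem, there are $f,g\in\mathcal C$ with
$\sup_p|B_p(f,g)|=\infty$. For $k=2$, take $\psi_1=f$, $\psi_2=g$, $i_1=i_2=1$ and use
\eqref{two}. For $k>2$, take $i_l=0$ and $\psi_l=1$ for $l\ge3$, and replace $\psi_2$ by
$(k-2)!\,(1-v)^{2-k}g(v)$. Since $P_p1=1$ for both bases, integrating over $t_3,\dots,t_k$
gives the same sum as for $k=2$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.}
Fix $p$, and let all entries of $\bp$ be at least $p$. It suffices to prove that
\begin{equation}\label{goal}
\|S_\bp-S_{(p,\dots,p)}\|_r\le C\eta^{1/2}.
\end{equation}
Indeed, letting $\min\bp\to\infty$ gives $\|J-S_{(p,\dots,p)}\|_r\le C\eta^{1/2}$ by Theorem
\ref{t1}. The triangle inequality with $p=\min\bp$ then yields the theorem.

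Denote by $M^{a,b}(I)$ the integral $S^{a,b}_\bp(I)$ with $\xi^{i_l}_{p_l}$ replaced by
\[
x_l=\xi^{i_l}_p+\sqrt\theta\,(\xi^{i_l}_{p_l}-\xi^{i_l}_p)\quad\text{if }i_l\ne0,\qquad
x_l=\xi^0_{p_l}\quad\text{if }i_l=0,
\]
and let $M^{a,a-1}=1$. By multilinearity, $M^{a,b}(I)$ is a convex combination of series
approximations. So \eqref{mom} gives $\|M^{a,b}(I)\|_r\le C|I|^{(b-a+1)/2}$, uniformly in
$\theta$. Let $\bM(I)$ be the upper triangular matrix, indexed by $0,\dots,k$, whose
$(a-1,b)$ entry is $M^{a,b}(I)$. Put $\bM_t=\bM([0,t])$. Chen's identity reads
\[
\bM_t=\bM_s\,\bM([s,t]).
\]
Thus the entries of $\bM_t$ are regular. So are those of $\bM_t^{-1}$, which are polynomials in
them because the diagonal entries equal one.

The first derivative of $M^{1,k}([0,1])$ with respect to $x_l$, and its second derivative with
respect to $x_a$ and $x_b$, $a<b$, have the kernels
\begin{align*}
f_l(t)&=M^{1,l-1}([0,t])\,\psi_l(t)\,M^{l+1,k}([t,1]),\\
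\kappa_{a,b}(u,v)&=M^{1,a-1}([0,u])\,\psi_a(u)\,M^{a+1,b-1}([u,v])\,\psi_b(v)\,M^{b+1,k}([v,1]),
\qquad u<v .
\end{align*}
Since $\bM([u,v])=\bM_u^{-1}\bM_v$ and \ref{a3} holds, each $f_l$ is regular. Likewise, each
$\kappa_{a,b}$ is a sum of at most $k+1$ products $f(u)g(v)$ with $f$ and $g$ regular.

Apply Lemma \ref{lint} to $F=S_\bp$, where $\gamma$ collects the $\zeta^i_j$ with $i\ge1$,
$j\le p$, and $\gamma'$ those with $i\ge1$, $p<j\le\max\bp$. At the point
$(\gamma,\sqrt\theta\gamma')$, one has
\[
|\nabla'F|\le\sum_l\|f_l-P_pf_l\|,\qquad
\Delta'F=2\sum_{\substack{a<b\\ i_a=i_b\ne0}}\ \sum_{p<j\le p_a\wedge p_b}
\iint_{u<v}\kappa_{a,b}(u,v)\phi_j(u)\phi_j(v)\,du\,dv .
\]
Both have $L^r$ norm at most $C\eta^{1/2}$, by Lemmas \ref{lproj} and \ref{ltr}. Therefore,
lowering $p_l$ to $p$ at all positions with $i_l\ne0$ changes $S_\bp$ by at most $C\eta^{1/2}$
in $L^r$.

The positions with $i_l=0$ are then lowered one at a time. Each step changes the sum by
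$\langle f_l,(P_{p_l}-P_p)1\rangle$, where $f_l$ is formed with the current truncation levels.
This is bounded by $\|f_l-P_pf_l\|$, and Lemma \ref{lproj} completes the proof of
\eqref{goal}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t4}.}
Fix $t$ and $q>p$. Let $F$ be a coordinate of $X^q_t$, regarded as a smooth function of
$\gamma=(\zeta^i_j)_{i\ge1,\,j\le p}$ and $\gamma'=(\zeta^i_j)_{i\ge1,\,p<j\le q}$. Then
$F(\gamma,0)$ is the same coordinate of $X^p_t$. The point $(\gamma,\sqrt\theta\gamma')$
corresponds to the path $y$ of Lemma \ref{lflow}. Let $\Psi$ be the chosen coordinate of
$\Phi_{0,t}$.

Perturb $\dot y^i$ by $\varepsilon\phi_j$. By the chain rule, the perturbed solution at time $v$
is $\Phi_{0,v}(z_v)$, where $\dot z_v=\varepsilon\phi_j(v)U^i_v(z_v)$ and $z_0=x$. Letting vector
fields act as first order differential operators, one obtains
\[
\Psi(z_t)=\Psi(x)+\varepsilon\int_0^t(U^i_v\Psi)(x)\phi_j(v)\,dv
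+\varepsilon^2\iint_{u<v<t}(U^i_uU^i_v\Psi)(x)\phi_j(u)\phi_j(v)\,du\,dv+O(\varepsilon^3).
\]
Define, on $[0,t]$ and for $a=1,\dots,d$,
\[
h^i(v)=(U^i_v\Psi)(x),\qquad f^{i,a}(u)=\big(U^i_u(x)\big)^{a},\qquad
g^{i,a}(v)=\partial_a(U^i_v\Psi)(x).
\]
These processes are regular by Lemma \ref{lflow}, and
$(U^i_uU^i_v\Psi)(x)=\sum_af^{i,a}(u)g^{i,a}(v)$. It follows that
\[
|\nabla'F|\le\sum_i\|h^i-P_ph^i\|,\qquad
\Delta'F=2\sum_{i,a}\big(B_q(f^{i,a},g^{i,a})-B_p(f^{i,a},g^{i,a})\big).
\]
Lemmas \ref{lproj}, \ref{ltr} and \ref{lint} yield $\|X^q_t-X^p_t\|_r\le C\eta^{1/2}$, uniformly
in $q$ and $t$.

By Theorem \ref{t1} with unit weights, the first two levels of the paths driving $X^q$ converge
in $L^2$ to those of the Stratonovich lift. For the entries involving time, this follows from
the convergence of the first level. Lemma \ref{lflow} and \ref{R1} show that $X^q\to X$
uniformly in probability. Fatou's lemma completes the proof.\qed

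\medskip
\noindent\textbf{Proof of Corollary \ref{c2}.}
Given $R$, choose vector fields which satisfy \ref{a4} and agree with $V_0,\dots,V_m$ on the ball
of radius $R+1$. Let $\bar X$ and $\bar X^p$ solve \eqref{sde} for these fields. If
$\sup_t|X_t|\le R$ and $\sup_t|\bar X_t-\bar X^p_t|<1$, then $X=\bar X$ and $X^p=\bar X^p$. The
probability of the second condition tends to one, as shown in the previous proof. By Theorem
\ref{t4} and Markov's inequality,
\[
\limsup_{p\to\infty}\mathbb P\big(|X_t-X^p_t|>L\sqrt{\eta_p}\big)
\le\mathbb P\Big(\sup_t|X_t|>R\Big)+C_RL^{-2}.
\]
One lets $L\to\infty$ and then $R\to\infty$.\qed

\section{Examples}\label{ex}

Two examples show that the order $1/2$ is optimal for every basis. The integration operator
$\mathcal Vh(t)=\int_0^th$ has singular values $s_j=1/(\pi(j+\frac12))$, $j\ge0$. Hence its
squared Hilbert--Schmidt distance from the operators of rank at most $p+1$ is
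\begin{equation}\label{tail}
\sum_{j>p}s_j^2\ge\frac1{\pi^2(p+2)} .
\end{equation}

The first example is classical, see \cite{Dic}. Take $k=2$, $i_1=1$, $i_2=2$ and unit weights.
Then $\E|J-S_{(p,p)}|^2$ is the squared Hilbert--Schmidt norm of $\mathcal V-P_p\mathcal VP_p$,
which is bounded below by \eqref{tail}.

For the second example, consider the system
\[
dX^{(1)}_t=dw^1_t,\qquad dX^{(2)}_t=\sin(X^{(1)}_t)\circ dw^2_t,\qquad X_0=0,
\]
which satisfies \ref{a4}. Here
\[
X^{(2)}_1-X^{p,(2)}_1=\int_0^1\big(\sin w^1-P_p\sin X^{p,(1)}\big)\,dw^2 ,
\]
and the integrand is independent of $w^2$. The first chaos component of $\sin w^1_t$ is
$e^{-t/2}w^1_t$. Let $\mathcal E$ denote multiplication by $e^{-t/2}$. The singular values of
$\mathcal E\mathcal V$ are at least $e^{-1/2}s_j$, and so
\[
\E|X_1-X^p_1|^2\ge\E\|\sin w^1-P_p\sin w^1\|^2
\ge\|\mathcal E\mathcal V-P_p\mathcal E\mathcal V\|_{\rm HS}^2\ge\frac1{e\pi^2(p+2)} .
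\]

\section{Appendix}

The Legendre basis is $\phi_j(u)=\sqrt{2j+1}\,L_j(2u-1)$, where $L_j$ is the Legendre polynomial.
The trigonometric basis is $\phi_0=1$, $\phi_{2n-1}(u)=\sqrt2\sin2\pi nu$,
$\phi_{2n}(u)=\sqrt2\cos2\pi nu$. The Haar basis is taken in its usual order.

\begin{enumerate}
\item The bound $\eta_p\le C/(p+1)$ is checked as follows.
\begin{enumerate}
\item For the Legendre basis,
$\sum_jj(j+1)\langle f,\phi_j\rangle^2=\int_0^1u(1-u)f'(u)^2\,du\le\frac14\|f'\|^2$.
\item For the trigonometric basis, one applies Parseval's identity to $f'$, using $f(0)=f(1)$.
\item For the Haar basis, $P_p$ averages over intervals of length at most $2/(p+1)$, and one
applies Poincar\'e's inequality on each of them.
\end{enumerate}

\item It remains to show that the norms of $B_p$ on $\mathcal C\times\mathcal C$ are unbounded.
Let $k_p(u,v)=\sum_{j\le p}\phi_j(u)\phi_j(v)$, so that
\[
B_p(f,g)-B_p(g,f)=\iint_{u<v}\big(f(u)g(v)-g(u)f(v)\big)k_p(u,v)\,du\,dv .
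\]
Fix $\chi\in\mathcal C$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$.
\begin{enumerate}
\item For the trigonometric basis, let $p=2n$ and $\lambda=(2n+1)\pi$. Then
$k_p(u,v)=\sin\lambda(v-u)/\sin\pi(v-u)$. With $f(u)=\chi(u)\cos\lambda u$ and
$g(u)=\chi(u)\sin\lambda u$, one obtains
\begin{align*}
B_p(f,g)-B_p(g,f)&=\iint_{u<v}\chi(u)\chi(v)\frac{\sin^2\lambda(v-u)}{\sin\pi(v-u)}\,du\,dv\\
&\ge\frac1{4\pi}\int_0^{1/4}\frac{\sin^2\lambda y}{y}\,dy\ge c\log p-C .
\end{align*}

\item For the Legendre basis, let $D_p(u,v)=\phi_p(u)\phi_{p+1}(v)-\phi_{p+1}(u)\phi_p(v)$. The
Christoffel--Darboux formula gives $k_p(u,v)=a_pD_p(u,v)/(v-u)$, where $a_p\to1/4$. With
$f=\chi\phi_p$ and $g=\chi\phi_{p+1}$,
\begin{equation}\label{leg}
B_p(f,g)-B_p(g,f)=a_p\iint_{u<v}\chi(u)\chi(v)\frac{D_p(u,v)^2}{v-u}\,du\,dv .
\end{equation}
Write $2u-1=\cos\vartheta$ and $2v-1=\cos\vartheta'$. Laplace's formula
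\cite[Theorem 8.21.2]{Sz} states that, uniformly on $[1/8,7/8]$,
\[
\phi_p(u)=2(\pi\sin\vartheta)^{-1/2}\cos\big((p+\tfrac12)\vartheta-\tfrac\pi4\big)+O(1/p).
\]
In particular, $f$ and $g$ are bounded uniformly in $p$. The product formula for cosines gives
\[
D_p(u,v)=\frac4\pi\sin\big((p+1)(\vartheta-\vartheta')\big)+O\big(|u-v|+1/p\big).
\]
The integrand in \eqref{leg} is non-negative, so one may restrict the integral to
$u,v\in[1/4,3/4]$ with $v-u\ge1/p$. There $v-u$ is comparable to $\vartheta-\vartheta'$, and the
error term contributes $O(1)$. As in (a), the expression \eqref{leg} is at least $c\log p-C$.
\end{enumerate}
\end{enumerate}

\end{document}
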